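\documentclass[12pt,a4paper,reqno,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\lcm}{\operatorname{lcm}}
\def\ov{\overline}

\title[On recognition of direct products of simple groups]{On recognition of direct products of small Ree groups and the Janko group $J_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two finite groups are isospectral if they have the same set of element orders. We prove that the direct product of any two groups, each a simple small Ree group or the Janko group $J_1$, is determined by this set among all finite groups. The same holds for any product of groups ${}^2G_2(3^{\alpha_i})$ in which no $\alpha_i$ divides another. For distinct exponents $\alpha_i$ with equal $3$-parts, we determine exactly when the product is isospectral to only finitely many groups. Finally, we construct a metabelian group isospectral to $J_1\times J_1\times J_1$. This answers a question of Grechkoseeva and Vasil'ev and completes the solution of the recognition problem for direct powers of simple groups with abelian Sylow $2$-subgroups.
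\end{abstract}

\footnotetext{{\em $2020$ Mathematics Subject Classification}: 20D60, 20D06.\\
{\em Keywords}: spectrum, recognition by spectrum, direct product, abelian Sylow $2$-subgroup, small Ree group, Janko group.}

\maketitle

\section{Introduction}

All groups in this paper are finite. The set $\omega(G)$ of element orders of a group $G$ is its {\em spectrum}, and groups with equal spectra are {\em isospectral}. One calls $G$ {\em recognizable}, {\em almost recognizable}, or {\em unrecognizable} if the number of isomorphism types of groups isospectral to $G$ is one, finite, or infinite, respectively. Mazurov and Shi \cite{MS} showed that $G$ is unrecognizable exactly when it is isospectral to a group with nontrivial solvable radical. For simple groups, the recognition problem has recently been solved in full \cite{GSV}. For their direct products, the known results concern particular families, such as squares of Suzuki groups \cite{WVGZ} and powers of $L_n(2)$ \cite{YGSV}.

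By Walter's theorem \cite{Wa}, a nonabelian simple group with abelian Sylow $2$-subgroups is a group $L_2(q)$, a small Ree group $R(q)={}^2G_2(q)$ with $q=3^\alpha$ and $\alpha\geq3$ odd, or the Janko group $J_1$. Brandl and Shi \cite{BW} proved that all such groups are recognizable. Li, Moghaddamfar, Vasil'ev, and Wang \cite{LMVW} proved that $R(q)\times R(q)$ and $J_1\times J_1$ are recognizable, while $L_2(q)\times L_2(q)$ is not, and asked which groups with abelian Sylow $2$-subgroups are recognizable.

The closest subsequent work is that of Grechkoseeva and Vasil'ev \cite{GV1}. They constructed a particular sequence of primes $p_1,p_2,\ldots$ such that all products $R(3^{p_1})\times\cdots\times R(3^{p_k})$ are recognizable. They also showed that $R(q)^3$ and $J_1^4$ are unrecognizable, and left the case of $J_1^3$ open \cite[Problem~3]{GV1}. In \cite{GV2}, they treated almost simple groups.

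In the products from \cite{GV1}, the orders of two factors share only the primes $2,3,7$, and the order of the outer automorphism group is coprime to the order of the product. Our first result needs neither restriction.

\begin{theorem}\label{th1}
Let $\alpha_1,\ldots,\alpha_k\geq3$ be odd integers such that $\alpha_i$ does not divide $\alpha_j$ for $i\neq j$. Then $R(3^{\alpha_1})\times\cdots\times R(3^{\alpha_k})$ is recognizable.
\end{theorem}

If $\alpha$ divides $\beta$, then $R(3^\alpha)\leq R(3^\beta)$, so the smaller factor contributes no primes of its own. It turns out that the answer is then governed by chains of divisors. Given distinct exponents $\alpha_1,\ldots,\alpha_k$, call $\alpha_i$ {\em deep} if $\alpha_i\mid\alpha_j\mid\alpha_l$ for some $j,l$ such that $i,j,l$ are pairwise distinct. The {\em $3$-part} of an integer is the largest power of $3$ dividing it.

\begin{theorem}\label{th2}
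Let $\alpha_1,\ldots,\alpha_k\geq3$ be distinct odd integers with equal $3$-parts, and let $P=R(3^{\alpha_1})\times\cdots\times R(3^{\alpha_k})$. Then $P$ is almost recognizable if and only if at most one $\alpha_i$ is deep. In this case, every group $G$ isospectral to $P$ satisfies $P\leq G\leq\Aut P$ up to isomorphism, and $G\simeq P$ if no prime greater than $3$ divides both $|P|$ and $\alpha_1\cdots\alpha_k$.
\end{theorem}

For instance, the exponents $5,25,125$ give a recognizable product, and $5,25,125,625$ give an unrecognizable one. Example~\ref{ex} shows that $G>P$ can occur. For two factors, no hypothesis on the exponents is needed, and we obtain a common generalization of the two main theorems of \cite{LMVW}.

\begin{theorem}\label{th3}
If each of $L_1$ and $L_2$ is a simple small Ree group or $J_1$, then $L_1\times L_2$ is recognizable.
\end{theorem}

The case $L_1\simeq L_2$ is quoted from \cite{LMVW}, and we prove all the others. Our last theorem gives a negative answer to \cite[Problem~3]{GV1}.

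\begin{theorem}\label{th4}
The group $J_1\times J_1\times J_1$ is isospectral to a metabelian group. In particular, it is unrecognizable.
\end{theorem}

If $L^k$ is unrecognizable, then so is $L^{k+1}$. Hence Theorem~\ref{th4} and the results of \cite{BW,LMVW,GV1} settle the problem for all direct powers.

\begin{corollary}
Let $L$ be a nonabelian simple group with abelian Sylow $2$-subgroups. Then $L^k$ is recognizable if $k=1$, or if $k=2$ and $L$ is a small Ree group or $J_1$. In all other cases, $L^k$ is unrecognizable.
\end{corollary}

Our methods leave the following question open.

\begin{problem}
Which products of three or more small Ree groups are almost recognizable when factors may be repeated or the exponents have different $3$-parts?
\end{problem}

Section~2 contains general tools, and Section~3 treats groups with abelian Sylow $2$-subgroups. The four theorems are proved in Sections~4--7.

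\section{Preliminaries}

We write $\pi(G)$ for the set of primes dividing $|G|$, and $\mu(G)$ for the set of members of $\omega(G)$ that are maximal under divisibility. Distinct primes $p,r\in\pi(G)$ are adjacent in the {\em prime graph} $\Gamma(G)$ if $pr\in\omega(G)$. A {\em coclique} of $\Gamma(G)$ is a set of pairwise nonadjacent primes from $\pi(G)$. The {\em $p$-exponent} of $G$ is the largest power of $p$ in $\omega(G)$.

For a set of primes $\Omega$, a {\em $D_\Omega$-group} is a group having a Hall $\Omega$-subgroup that contains a conjugate of every $\Omega$-subgroup. As in \cite{LMVW}, we use this property to reach solvable subgroups.

\begin{lemma}\label{l:hall}
If a coclique $\Omega$ of $\Gamma(G)$ consists of three odd primes, then some composition factor of $G$ is not a $D_\Omega$-group.
\end{lemma}

\begin{proof}
An extension of a $D_\Omega$-group by a $D_\Omega$-group is a $D_\Omega$-group \cite[Theorem~6.6]{VR}. So otherwise $G$ has a Hall $\Omega$-subgroup. It has odd order, hence is solvable, and all its elements have prime power order. The order of such a group has at most two prime divisors \cite[Theorem~1]{Hig}, a contradiction.
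\end{proof}

\begin{lemma}\label{l:link}
Let $x\in G$ have squarefree order $n$, and let the Sylow $r$-subgroups of $G$ be cyclic for all primes $r$ dividing $n$. If $(m,n)=1$, then $m\in\omega(C_G(x))$ if and only if $mn\in\omega(G)$.
\end{lemma}

\begin{proof}
For a prime $r\mid n$, all subgroups of order $r$ are conjugate. Passing to the centralizer of one of them and using induction, we see that all cyclic subgroups of order $n$ are conjugate. The claim follows.
\end{proof}

\begin{lemma}[{\cite[Lemma~1]{Maz}}]\label{l:frob}
If a Frobenius group with kernel $F$ and cyclic complement $\langle x\rangle$ acts faithfully on a vector space $V$ over $\mathbb F_p$, where $p\nmid|F|$, then $C_V(x)\neq0$.
\end{lemma}

\begin{lemma}[{\cite[Theorem~B]{HH}}]\label{l:hh}
Let $p$ be an odd prime, and let $H$ be a $p$-solvable group with abelian Sylow $2$-subgroups and $O_p(H)=1$. In a faithful representation of $H$ in characteristic $p$, the minimal polynomial of every $p$-element $g$ has degree $|g|$.
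\end{lemma}

\section{Groups with abelian Sylow 2-subgroups}

The products $P$ that we consider have no elements of order $4$. Therefore, every group isospectral to $P$ has abelian Sylow $2$-subgroups, and so do all its sections.

\begin{lemma}[{\cite[Theorem~I]{Wa}; see also \cite[Section~3]{LMVW}}]\label{l:walter}
Let $G$ have abelian Sylow $2$-subgroups and solvable radical $K$, and put $\ov G=G/K$. Then the socle $\Soc(\ov G)$ has odd index in $\ov G$ and is a direct product of simple groups of the form $L_2(u)$, $R(q)$, or $J_1$. In particular, its simple factors are precisely the nonabelian composition factors of $G$.
\end{lemma}

The notation $K$ and $\ov G$ is kept throughout. We use Dickson's list of subgroups of $L_2(u)$ \cite[II.8.27]{Hup} without further reference. By \cite{Atlas},
$$|J_1|=2^3\cdot3\cdot5\cdot7\cdot11\cdot19,\qquad \mu(J_1)=\{6,7,10,11,15,19\},$$
$\Out J_1=1$, and $J_1$ has Frobenius subgroups $2^3\rtimes7$ and $11\rtimes5$. The multiplicative orders of $3$ modulo $5,7,11,19$ are $4,6,5,18$, respectively.

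For odd $\alpha\geq1$, write $\alpha=cn$, where $c$ is the $3$-part of $\alpha$, and let $\theta=3^{c/2}e^{\pi i/6}\in\mathbb Z[e^{2\pi i/3}]$. Put
$$m_1(\alpha)=3^\alpha-1,\quad m_2(\alpha)=\frac{3^\alpha+1}2,\quad m_3(\alpha)=|\theta^n-1|^2,\quad m_4(\alpha)=|\theta^n+1|^2.$$
Then $m_3(\alpha)$ and $m_4(\alpha)$ are the numbers $3^\alpha\pm3^{(\alpha+1)/2}+1$ in some order. The four numbers are prime to $3$, and they are pairwise coprime except that $(m_1(\alpha),m_2(\alpha))=2$.

\begin{lemma}\label{l:ree}
Let $L=R(q)$, where $q=3^\alpha$ and $\alpha$ is odd.
\begin{enumerate}
\item $|L|=q^3(q-1)(q^3+1)$, and $\omega(L)$ consists of the divisors of $6$, $9$, and $m_t(\alpha)$, $1\leq t\leq4$. The Sylow $p$-subgroups of $L$ are cyclic for $p>3$.
\item If $\alpha\geq3$, then the Schur multiplier of $L$ is trivial, and $\Aut L$ is the split extension of $L$ by a cyclic group of field automorphisms of order $\alpha$.
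\item If $\psi$ is a field automorphism of prime order $s$, then $C_L(\psi)\simeq R(3^{\alpha/s})$, every element of order $s$ in $L\psi$ is conjugate to $\psi$, and $\omega(L\langle\psi\rangle)=\omega(L)\cup s\cdot\omega(R(3^{\alpha/s}))$.
\end{enumerate}
\end{lemma}

\begin{proof}
See \cite[Lemma~3.7]{LMVW}, \cite[Lemmas~1.8 and~1.9]{GV2}, and \cite[Proposition~4.9.1]{GLS}.
\end{proof}

A prime $p>3$ has {\em type $t$} in $R(3^\alpha)$ if it divides $m_t(\alpha)$. Two such primes are adjacent in the prime graph of this group exactly when their types agree, and none of them is adjacent to $3$. The type of $p$ is $1$ if and only if the order of $3$ modulo $p$ is odd. Note also that $5$ does not divide $|R(3^\alpha)|$.

\begin{lemma}\label{l:arith}
Let $\alpha$ and $\beta$ be odd positive integers.
\begin{enumerate}
\item Suppose that $\alpha\mid\beta$. Then $m_t(\alpha)\mid m_t(\beta)$ for $t=1,2$. For $t=3,4$, the number $m_t(\alpha)$ divides $m_t(\beta)$ if $3\nmid\beta/\alpha$, and divides $m_2(\beta)$ otherwise.
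\item If $\alpha\geq3$, then there are primes $r_t(\alpha)$ dividing $m_t(\alpha)$, $t=1,2,3,4$, modulo which $3$ has order $\alpha,2\alpha,6\alpha,6\alpha$, respectively. They are greater than $2\alpha$.
\item For $t\neq2$, the prime $r_t(\alpha)$ divides $|R(3^\beta)|$ if and only if $\alpha\mid\beta$. The prime $r_2(\alpha)$ divides $|R(3^\beta)|$ if and only if $\alpha\mid3\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), observe that $\theta^n\pm1$ divides $\theta^{nd}\pm1$ for odd $d$, and that $m_3(\alpha)m_4(\alpha)$ is an odd divisor of $3^{3\alpha}+1$. Item (2) is Zsigmondy's theorem \cite{Zs} for $t=1,2$, and the main result of \cite{G} for $t=3,4$ (see \cite[Lemma~1.3]{GV2}). Item (3) follows from the order formula.
\end{proof}

We fix these primes and put $\sigma(\alpha)=\{r_1(\alpha),r_2(\alpha),r_3(\alpha),r_4(\alpha)\}$.

The next lemma is contained in \cite[Lemma~3.8]{LMVW}, where it is derived from \cite{TZ} and \cite{GT}.

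\begin{lemma}\label{l:rep}
Let $L=R(q)$, $q\geq27$, act on a nonzero vector space $V$ over $\mathbb F_p$, where $p$ is odd, and let $g\in L$ be an $r$-element for a prime $r>3$. If the action is faithful, then $1+g+\cdots+g^{|g|-1}$ does not annihilate $V$. In particular, $C_V(g)\neq0$ for every action.
\end{lemma}

\begin{lemma}\label{l:cyclic}
Let $G$ have abelian Sylow $2$-subgroups, and let $p,r>3$ be distinct nonadjacent vertices of $\Gamma(G)$. Then the Sylow $p$-subgroups or the Sylow $r$-subgroups of $G$ are cyclic.
\end{lemma}

\begin{proof}
Suppose not. We may assume that $G$ has no nontrivial normal subgroup of order prime to $pr$. Let $N$ be a minimal normal subgroup, and let, say, $r$ divide $|N|$. If $p\nmid|N|$, then by the Frattini argument a Sylow $p$-subgroup of $G$ normalizes a Sylow $r$-subgroup of $N$. It acts on the latter fixed-point-freely and so is cyclic, a contradiction.

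Thus $pr$ divides the order of every minimal normal subgroup. Since $pr\notin\omega(G)$, the socle $S$ of $G$ is simple. As $\Out S$ is abelian, one of the two primes, say $p$, does not divide $|G/S|$. Then $S$ has noncyclic Sylow $p$-subgroups, so $S=L_2(p^n)$. The Sylow $r$-subgroups of $S$ are cyclic, so $r$ divides $|G/S|$. Hence $G$ contains a field automorphism of order $r$. It centralizes an element of order $p$, a contradiction.
\end{proof}

Item (2) of the following lemma is close to \cite[Lemma~2.2]{GV1}.

\begin{lemma}\label{l:four}
Let $G$ have abelian Sylow $2$-subgroups.
\begin{enumerate}
\item If three primes greater than $3$ form a coclique of $\Gamma(G)$, then two of them divide the order of one composition factor of $G$.
\item If four primes greater than $3$ form a coclique $\sigma$ of $\Gamma(G)$, then three of them divide the order of a composition factor that is a small Ree group or $J_1$.
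\item If $\sigma(\alpha)$ is a coclique of $\Gamma(Y)$ for some $Y\leq G$, then $G$ has a composition factor $R(3^\gamma)$ with $\alpha\mid\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This follows from Lemma~\ref{l:hall} and Sylow's theorem.

(2) For each $3$-element subset $\Omega$ of $\sigma$, some composition factor $T$ is not a $D_\Omega$-group, and then $|\pi(T)\cap\Omega|\geq2$. By Lemma~\ref{l:walter}, a second nonabelian factor of order divisible by a prime from $\sigma$ would make two primes of $\sigma$ adjacent. So $T$ does not depend on $\Omega$, and $|\pi(T)\cap\sigma|\geq3$. Suppose that $T=L_2(u)$. At most one prime of $\sigma$ divides $u+1$, so we can choose $\Omega$ without divisors of $u+1$. Every $\Omega$-subgroup of $T$ then lies in a Borel subgroup, which is solvable of index $u+1$. Thus $T$ is a $D_\Omega$-group, a contradiction.

(3) Apply (2) to $Y$. The orders of $3$ modulo $5,7,11,19$ show that $|\sigma(\alpha)\cap\pi(J_1)|\leq2$, so the factor $T$ of $Y$ is a Ree group. It is a section of a composition factor $S$ of $G$. Neither $L_2(u)$ nor $J_1$ has such a section, so $S=R(3^\gamma)$. Since $r_t(\alpha)$ divides $|S|$ for some $t\neq2$, we have $\alpha\mid\gamma$.
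\end{proof}

We next isolate an argument from the proof of \cite[Lemma~4.5]{LMVW}.

\begin{lemma}\label{l:exp}
Let $M$ be a perfect group with abelian Sylow $2$-subgroups, and let $D$ be a solvable normal subgroup with $M/D\simeq R(q)$. Suppose that a prime $p>3$ divides both $|D|$ and $|R(q)|$, and let $p^e$ be the $p$-exponent of $R(q)$. Then $p^{e+1}\in\omega(M)$.
\end{lemma}

\begin{proof}
Passing to a quotient, we may assume that $D$ contains a minimal normal $p$-subgroup $V$ of $M$ such that $D/V$ is a $p'$-group. The Sylow $p$-subgroups of $M/V$ are cyclic, so its Schur multiplier is a $p'$-group, and $V$ is not central in $M$. Since $M$ is perfect, every proper normal subgroup of $M$ lies in $D$. In particular, $V\leq C_M(V)\leq D$.

Let bars denote images modulo $C_M(V)$. Take a $p$-element $g\in M$ with $|\ov g|=p^e$. If the subgroup of order $p$ in $\langle\ov g\rangle$ centralizes $\ov D$, then $\ov D$ is central in $\ov M$. Then $\ov D=1$ by Lemma~\ref{l:ree}(2), and Lemma~\ref{l:rep} applies. Otherwise $O_p(\ov D\langle\ov g\rangle)=1$, and Lemma~\ref{l:hh} applies. In both cases $1+\ov g+\cdots+\ov g^{\,p^e-1}$ does not annihilate $V$. So for some $v\in V$, the elements $g^{p^e}$ and $(gv)^{p^e}$ of $V$ are distinct. Hence $g$ or $gv$ has order $p^{e+1}$.
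\end{proof}

The last lemma completes the work once the composition factors have been found. Its proof follows the end of the proof of \cite[Theorem~1]{GV1}.

\begin{lemma}\label{l:final}
Let $P=L_1\times\cdots\times L_k$, where the $L_i$ are pairwise nonisomorphic and each is a simple small Ree group or $J_1$. Assume the following.
\begin{enumerate}
\item[(a)] There is an odd $n\in\omega(P)$ with $2n\notin\omega(P)$.
\item[(b)] For every odd prime $p$, there are distinct primes $y_i\in\pi(L_i)\setminus\{2,3,p\}$ with $py_1\cdots y_k\notin\omega(P)$. If $L_i=J_1$, we require $y_i=7$ for $p\neq7$ and $y_i=5$ for $p=7$.
\end{enumerate}
If $\omega(G)=\omega(P)$ and every $L_i$ is a composition factor of $G$, then $P\leq G\leq\Aut P$ up to isomorphism. If $G\neq P$, then $G$ contains an element $\psi=(\psi_1,\ldots,\psi_k)$ of prime order $s>3$ in which every $\psi_i$ is trivial or a field automorphism of $L_i$.
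\end{lemma}

\begin{proof}
By Lemma~\ref{l:walter} and (a), $\Soc(\ov G)\simeq P$. Suppose that $K\neq1$. Then $G$ has a section $N$ that is an extension of a nontrivial elementary abelian $p$-group $V$ by $P$. If $p=2$, then $C_N(V)$ has odd index in $N$, so $V$ is central, contrary to (a).

Let $p$ be odd, and take $x_i\in L_i$ of order $y_i$. Put $V_0=V$ and $V_i=C_{V_{i-1}}(x_i)$. The group $L_i$ acts on $V_{i-1}$. By induction, $V_i\neq0$, using Lemma~\ref{l:rep} for a Ree group and Lemma~\ref{l:frob} for $J_1$. Thus $py_1\cdots y_k\in\omega(N)$, contrary to (b).

So $K=1$ and $P\leq G\leq\Aut P=\Aut L_1\times\cdots\times\Aut L_k$. If $G\neq P$, then $G$ contains an element $\psi$ of the stated form and of odd prime order $s$. If $s=3$, then $27\in\omega(G)$ by Lemma~\ref{l:ree}(3), whereas $27\notin\omega(P)$.
\end{proof}

\section{Proof of Theorem \ref{th1}}

Let $L_i=R(3^{\alpha_i})$, $P=L_1\times\cdots\times L_k$, and $\omega(G)=\omega(P)$. For $t\neq2$, the prime $r_t(\alpha_j)$ divides the order of no factor other than $L_j$.

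\begin{lemma}
Every $L_i$ is a composition factor of $G$.
\end{lemma}

\begin{proof}
Fix $i$, and let $j\neq i$. The primes $r_1(\alpha_j),r_3(\alpha_j),r_4(\alpha_j)$ form a coclique of $\Gamma(G)$. By Lemma~\ref{l:cyclic}, the Sylow subgroups of $G$ are cyclic for at least two of them. One of these two, say $y_j$, is not adjacent to $r_2(\alpha_i)$ in $\Gamma(L_j)$.

Take $x\in G$ of order $n=\prod_{j\neq i}y_j$. If the order of $(g_1,\ldots,g_k)\in P$ is divisible by $n$, then for each $j\neq i$, the order of $g_j$ is divisible by $y_j$, and hence by no prime from $\sigma(\alpha_i)$. By Lemma~\ref{l:link}, $\sigma(\alpha_i)$ is therefore a coclique of $\Gamma(C_G(x))$. By Lemma~\ref{l:four}(3), $G$ has a composition factor $R(3^\gamma)$ with $\alpha_i\mid\gamma$. Since $r_1(\gamma)\in\pi(P)$, the number $\gamma$ divides some $\alpha_j$. Thus $\gamma=\alpha_i$.
\end{proof}

Given a prime $p$, choose $y_i\in\{r_3(\alpha_i),r_4(\alpha_i)\}$ neither equal nor adjacent to $p$ in $\Gamma(L_i)$. Then $py_1\cdots y_k\notin\omega(P)$. So Lemma~\ref{l:final} applies, and we may assume that $P\leq G\leq\Aut P$.

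\begin{lemma}
$G=P$.
\end{lemma}

\begin{proof}
Otherwise take $\psi$ and $s$ as in Lemma~\ref{l:final}. Put $\gamma_j=\alpha_j/|\psi_j|$ and $U=\{j\mid s\in\pi(L_j)\}$. Since $3^{\alpha_j}\equiv3^{\gamma_j}\pmod s$, the prime $s$ divides $|R(3^{\gamma_j})|$ for every $j\in U$.

Suppose that $\gamma_j=1$ for some $j\in U$. Then $s=\alpha_j=7$. No other exponent is divisible by $7$, so $\psi_l=1$ for $l\neq j$. Hence $21\prod_{l\neq j}r_1(\alpha_l)\in\omega(G)\setminus\omega(P)$, a contradiction. Thus $\gamma_j\geq3$ for all $j\in U$.

Let $s^{\nu(j)}$ be the largest power of $s$ dividing $\alpha_j$. For $j\in U$, choose a prime $y_j$ as follows.
\begin{itemize}
\item If $3$ has odd order modulo $s$, put $y_j=r_3(\gamma_j)$ for even $\nu(j)$, and $y_j=r_4(\gamma_j)$ for odd $\nu(j)$.
\item If $3$ has even order modulo $s$, put $y_j=r_1(\gamma_j)$ for even $\nu(j)$. For odd $\nu(j)$, let $y_j$ be one of $r_3(\gamma_j),r_4(\gamma_j)$ whose type in $L_j$ is not that of $s$.
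\end{itemize}
In all cases, $y_j$ and $s$ have different types in $L_j$.

Suppose that $y_j$ divides $|L_l|$ for some $l\neq j$. Then $\gamma_j\mid\alpha_l$, so $l\in U$. As $\alpha_j\nmid\alpha_l$, we get $\nu(l)=\nu(j)-1$. Hence $y_j=r_t(\gamma_j)$ and $y_l=r_{t'}(\gamma_l)$ with distinct $t,t'\in\{1,3,4\}$. By Lemma~\ref{l:arith}(1), the type of $y_l$ in $L_l$ is $t'$, while that of $y_j$ is $t$ or $2$. So these types differ.

The group $C_P(\psi)$ has an element of order $y=\lcm\{y_j\mid j\in U\}$, so some $(g_1,\ldots,g_k)\in P$ has order $sy$. By the previous paragraph and induction on $\nu(j)$, the prime $y_j$ divides $|g_j|$ for every $j\in U$. But then $s$ divides none of the $|g_j|$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{th2}}

Let $L_i=R(3^{\alpha_i})$, and write $i\prec j$ if $\alpha_i$ is a proper divisor of $\alpha_j$. Since the $3$-parts are equal, Lemma~\ref{l:arith} gives the following facts.
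\begin{itemize}
\item If $i\prec j$, then $m_t(\alpha_i)\mid m_t(\alpha_j)$ for every $t$.
\item A prime $p>3$ has the same type in all $L_i$ whose orders it divides (compare each $\alpha_i$ with $\lcm(\alpha_1,\ldots,\alpha_k)$).
\item A prime from $\sigma(\alpha_i)$ divides $|L_j|$ if and only if $i\preceq j$.
\end{itemize}

\begin{lemma}
If two exponents are deep, then $\omega(P\times C_2)=\omega(P)$, and so $P$ is unrecognizable.
\end{lemma}

\begin{proof}
It suffices to show that every number $\lcm(n_1,\ldots,n_k)$ with $n_i\in\mu(L_i)$ divides an even member of $\omega(P)$. This is clear if some $n_i$ is even. It is also clear if some $n_i$ divides another, since it can then be replaced by $6$. So assume that $n_i\in\{9,m_3(\alpha_i),m_4(\alpha_i)\}$ for all $i$, with $9$ occurring at most once.

If $n_i=9$, $j\prec i$, and $n_j=m_t(\alpha_j)$, then replacing $(n_j,n_i)$ by $(9,m_t(\alpha_i))$ changes the least common multiple to a multiple of it. We may therefore assume that $9$ occurs, if at all, at a minimal index. Since two exponents are deep, some chain $a\prec b\prec c$ avoids this index. Two of $n_a,n_b,n_c$ have the same type, so one of them divides another, as required.
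\end{proof}

From now on, at most one exponent is deep and $\omega(G)=\omega(P)$. Then every chain has at most three elements, and the index of a deep exponent is minimal.

Call a set $U$ of indices {\em upper} if $j\in U$ and $j\prec l$ imply $l\in U$. Let $\tau$ be a set of types. A {\em $\tau$-block} for an upper set $U$ is a product $y=\prod_{j\in U}y_j$, where $y_j\in\sigma(\alpha_j)$ has type in $\tau$, and the types of $y_j$ and $y_l$ differ whenever $j\prec l$. The primes $y_j$ are distinct, and $y\in\omega(\prod_{j\in U}L_j)$.

\begin{lemma}\label{l:block}
If every chain in an upper set $U$ has at most $|\tau|$ elements, then $U$ has a $\tau$-block. If a $\tau$-block $y$ divides the order of $(g_1,\ldots,g_k)\in P$, then for every $j\in U$, the order of $g_j$ divides $m_t(\alpha_j)$ for some $t\in\tau$.
\end{lemma}

\begin{proof}
To construct a block, assign the type of $y_j$ according to the length of the longest chain starting at $j$. For the second claim, we show by downward induction that $y_j$ divides $|g_j|$. The prime $y_j$ divides $|g_l|$ for some $l\succeq j$. If $l\succ j$, then $y_l$ also divides $|g_l|$. This is impossible because $y_j$ and $y_l$ have different types.
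\end{proof}

In particular, for every odd prime $p$, every upper set has a block that {\em avoids} $p$, meaning that it involves no prime of the same type as $p$. If $p=3$ or $p\notin\pi(P)$, then any block will do.

Put $U_i=\{j\mid j\succeq i\}$ and $U_i^+=U_i\setminus\{i\}$. Suppose that $\Soc(\ov G)$ has a simple factor $S_j\simeq L_j$ for every $j$ in an upper set $U$. We then write $C(U)$ for the preimage in $G$ of the centralizer of $\prod_{j\in U}S_j$ in $\ov G$.

\begin{lemma}\label{l:peel}
Let $U$ be $U_i$ or $U_i^+$, and suppose that the factors $S_j$, $j\in U$, exist.
\begin{enumerate}
\item If a prime $p>3$ divides no $|L_j|$ with $j\notin U$, then it divides the order of no simple factor of $\Soc(\ov G)$ other than the $S_j$, $j\in U$. In particular, every $S_j$ is normal in $\ov G$.
\item If $m\in\omega(C(U))$ is a product of primes from $\sigma(\alpha_i)$, and $y$ is a block for $U$ coprime to $m$, then $my\in\omega(G)$.
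\item If $U=U_i$, then no prime from $\sigma(\alpha_i)$ divides $|C(U)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise $py\in\omega(G)$ for a block $y$ for $U$ avoiding $p$, contrary to Lemma~\ref{l:block}. Taking $p=r_1(\alpha_j)$, we see that no other factor is isomorphic to $S_j$.

(2) Let $M_j$ be the last term of the derived series of the preimage of $S_j$ in $G$, and let $D_j=M_j\cap K$. These subgroups are normal in $G$, and $M_j/D_j\simeq S_j$. Modulo $D_j$, the group $M_j$ centralizes $C(U)$ and every $M_l$ with $l\neq j$.

We claim that no $p\in\sigma(\alpha_i)$ divides any $|D_j|$. Otherwise, among the $j\in U$ with $p\in\pi(D_j)$, choose one for which the $p$-exponent $p^e$ of $L_j$ is largest. The set $W=\{l\mid p^{e+1}\in\omega(L_l)\}$ is upper. It is contained in $U_i^+$, because $\omega(L_i)\subseteq\omega(L_j)$. By the choice of $j$, the product of the $D_l$, $l\in W$, is a $p'$-group. Modulo this product, the groups $M_l$, $l\in W$, generate a copy of $\prod_{l\in W}L_l$ that centralizes $M_j$. By Lemma~\ref{l:exp}, $p^{e+1}\in\omega(M_j)$. Hence $p^{e+1}z\in\omega(G)$, where $z$ is a block for $W$ avoiding $p$. This contradicts Lemma~\ref{l:block} and the definition of $W$.

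Thus the order of $D=\prod_{j\in U}D_j$ is coprime to $m$. In $G/D$, the images of the $M_j$ generate a copy of $\prod_{j\in U}L_j$ that centralizes $C(U)/D$. So $my\in\omega(G)$.

(3) If $p\in\sigma(\alpha_i)$ divides $|C(U)|$, apply (2) with $m=p$ and a block avoiding $p$. This contradicts Lemma~\ref{l:block}.
\end{proof}

\begin{lemma}
For every $i$, the group $\Soc(\ov G)$ has a simple factor $S_i\simeq L_i$.
\end{lemma}

\begin{proof}
By downward induction, we may assume that $S_j$ exists for all $j\in U=U_i^+$. Put $C=C(U)$. We show that $\sigma(\alpha_i)$ is a coclique of $\Gamma(C)$.

Let $p,p'\in\sigma(\alpha_i)$ be distinct. Chains in $U$ have at most two elements, so $U$ has a block $y$ involving only the other two types. Since $pp'\notin\omega(L_i)$, Lemma~\ref{l:block} gives $pp'y\notin\omega(P)$. By Lemma~\ref{l:peel}(2), $pp'\notin\omega(C)$.

It remains to show that every $p\in\sigma(\alpha_i)$ divides $|C|$. We use the following fact.
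\begin{quote}
$(*)$ If an automorphism of $L_l$ of prime order $w>3$ fixes an element of order $r\in\sigma(\alpha_l)$, then it is inner, and $w$ has the same type as $r$.
\end{quote}
Indeed, an automorphism of order $w$ that is not inner has centralizer $R(3^{\alpha_l/w})$ by Lemma~\ref{l:ree}(3), and the order of this group is not divisible by $r$.

Let $y=\prod_{j\in U}y_j$ be a block avoiding $p$. Then $py\in\omega(P)$, so $G$ has a cyclic subgroup of order $py$. Take elements $h$ and $z_j$ of orders $p$ and $y_j$ in it. We claim that $z_j$ induces a nontrivial inner automorphism on $S_j$. Suppose that this is known for all $l\succ j$. By $(*)$, $z_j$ centralizes $S_l$ for these $l$. By Lemma~\ref{l:peel}(3), $z_j\notin C(U_j)$, so $z_j$ acts nontrivially on $S_j$. This action is inner because $y_j>\alpha_j=|\Out S_j|$, which proves the claim. Now $(*)$ shows that $h$ centralizes every $S_j$ with $j\in U$, that is, $h\in C$.

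By Lemma~\ref{l:four}(3), $C$ has a composition factor $R(3^\gamma)$ with $\alpha_i\mid\gamma$. Since $C$ is normal in $G$, this is a simple factor of $\Soc(\ov G)$ other than the $S_j$, $j\in U$. If $\gamma\neq\alpha_i$, then $r_1(\gamma)$ divides no $|L_j|$ with $j\notin U$, contrary to Lemma~\ref{l:peel}(1). So $\gamma=\alpha_i$.
\end{proof}

We now check the hypotheses of Lemma~\ref{l:final}. For (b), take a block for $\{1,\ldots,k\}$ avoiding $p$. For (a), let $i$ be the index of the deep exponent if there is one, and any minimal index otherwise. The remaining indices form an upper set whose chains have at most two elements. If $y$ is a $\{3,4\}$-block for this set, then $9y\in\omega(P)$. On the other hand, $18y\notin\omega(P)$ by Lemma~\ref{l:block}, since $18\notin\omega(L_i)$.

Thus $P\leq G\leq\Aut P$. If $G\neq P$, then the prime $s>3$ from Lemma~\ref{l:final} divides both $|P|$ and $\alpha_1\cdots\alpha_k$. Theorem~\ref{th2} is proved.

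\begin{example}\label{ex}
Let $(\alpha_1,\ldots,\alpha_5)=(7,35,175,25,125)$, so that only $7$ is deep. Let $\psi$ act as a field automorphism of order $7$ on $L_1,L_2,L_3$ and trivially on $L_4,L_5$. We claim that $\omega(P\langle\psi\rangle)=\omega(P)$.

Put $(\gamma_1,\ldots,\gamma_5)=(1,5,25,25,125)$. Since $m_4(1)=7$, every $m_4(\alpha_j)$ is divisible by $7$. For $j\leq3$, we have $7m_4(\gamma_j)\mid m_4(\alpha_j)$, because $m_4(7)=7^2\cdot43$ and $7^2\nmid m_4(\gamma_j)$. Let $g=(g_1,\ldots,g_5)\in P\langle\psi\rangle\setminus P$. Then $7$ divides $|g_j|$ for $j\leq3$. By Lemma~\ref{l:ree}, for each $j$, the order of $g_j$ divides either $m_4(\alpha_j)$ or $7n_j$, where
$$n_j\in\{6,\ 9,\ m_1(\gamma_j),\ m_2(\gamma_j),\ m_3(\gamma_j)\}.$$
If the first alternative holds for some $j$, then $m_4(\alpha_j)$ absorbs all the extra factors $7$, and $|g|\in\omega(P)$. Otherwise $|g|$ divides $\lcm(7,n_1,\ldots,n_5)$. If two of the $n_j$ are of the same kind, then one divides the other, since $\gamma_1\mid\cdots\mid\gamma_5$. If all five kinds occur, then $6$ divides the least common multiple of the other four numbers. In either case some $n_j$ can be omitted, and $L_j$ can supply the factor $7$ instead. So again $|g|\in\omega(P)$.
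\end{example}

\section{Proof of Theorem \ref{th3}}

By \cite[Theorems~1.1 and~1.2]{LMVW}, we may assume that $L_1\not\simeq L_2$. Let $P=L_1\times L_2$ and $\omega(G)=\omega(P)$.

First let $L_1=R(3^\alpha)$ and $L_2=R(3^\beta)$ with $\alpha<\beta$. Call two primes greater than $3$ {\em opposite} if $3$ has odd order modulo exactly one of them. If $w$ and $y$ are opposite, then no two of $3,w,y$ are adjacent in the prime graph of a small Ree group. Hence
\begin{equation}\label{e:opp}
3wy\notin\omega(P).
\end{equation}
For every prime $w>3$ and odd $\gamma\geq3$, one of $r_1(\gamma)$ and $r_3(\gamma)$ is opposite to $w$.

\begin{lemma}\label{l:nested}
If $3\alpha$ divides $\beta$, then $L_1$ and $L_2$ are composition factors of $G$.
\end{lemma}

\begin{proof}
The set $\Omega=\{r_1(\beta),r_3(\beta),r_4(\beta)\}$ is disjoint from $\pi(L_1)$, so it is a coclique of $\Gamma(G)$. By Lemma~\ref{l:cyclic}, the Sylow $r$-subgroups of $G$ are cyclic for some $r\in\{r_3(\beta),r_4(\beta)\}$. Let $x\in G$ have order $r$, and put $Y=C_G(x)$. The primes from $\sigma(\alpha)$ have type $1$ or $2$ in $L_2$, so they form a coclique of $\Gamma(Y)$ by Lemma~\ref{l:link}. By Lemma~\ref{l:four}(3), $Y$ has a composition factor $T=R(3^\gamma)$ with $\alpha\mid\gamma$. Since $r\cdot r_1(\gamma)\in\omega(P)$, the prime $r_1(\gamma)$ divides $|L_1|$, so $T\simeq L_1$. By the same lemma, $G$ has a Ree composition factor $S'$ with $\sigma(\alpha)\subseteq\pi(S')$.

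By Lemma~\ref{l:four}(1), some composition factor $S$ of $G$ has order divisible by two primes from $\Omega$. One of them, say $r'$, is $r_3(\beta)$ or $r_4(\beta)$, so $r'>6\beta\geq54$. Since $5\notin\pi(G)$, we have $S\neq J_1$.

Suppose that $S=L_2(u)$. If $u=3^n$, then $3\beta\mid n$ and $r_1(3\beta)\in\pi(S)\setminus\pi(P)$, which is impossible. So $3$ divides one of the numbers $m=(u\pm1)/(2,u-1)\in\omega(S)$. We have $m>18$ because $u+1\geq r'$, and neither $4$ nor $27$ divides $m$. Hence $m$ has a prime divisor $w>3$. Taking $y\in\sigma(\alpha)$ opposite to $w$, we get $3wy\in\omega(S\times S')$, contrary to \eqref{e:opp}. Thus $S=R(3^\delta)$ with $\beta\mid\delta$, and $r_1(\delta)\in\pi(P)$ gives $S\simeq L_2$.

The Sylow $r$-subgroups of $G$ are cyclic, and $G$ and $S$ have the same $r$-exponent. So $r$ does not divide $|G|/|S|$. It follows that the image $\ov x$ of $x$ lies in $S$, and $Y$ maps onto $C_{\ov G}(\ov x)$. Since $C_S(\ov x)$ has odd order, the nonabelian composition factors of $Y$ are the simple factors of $\Soc(\ov G)$ other than $S$. Thus $T$ is one of them.
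\end{proof}

\begin{lemma}
If $L_1$ and $L_2$ are small Ree groups, then $G\simeq P$.
\end{lemma}

\begin{proof}
By Theorem~\ref{th1}, we may assume that $\alpha\mid\beta$. If $3\nmid\beta/\alpha$, then $P\leq G\leq\Aut P$ by Theorem~\ref{th2}. Suppose that $3\mid\beta/\alpha$. Given a prime $p$, choose $y_1\in\{r_3(\alpha),r_4(\alpha)\}$ and $y_2\in\{r_3(\beta),r_4(\beta)\}$ so that $y_i$ is neither equal nor adjacent to $p$ in $\Gamma(L_i)$. Since $y_2\notin\pi(L_1)$ and $y_1$ has type $2$ in $L_2$, we have $py_1y_2\notin\omega(P)$. So Lemmas~\ref{l:final} and~\ref{l:nested} again give $P\leq G\leq\Aut P$.

If $G\neq P$, take $\psi$ and $s$ as in Lemma~\ref{l:final}. Then $C_P(\psi)\simeq R(3^\gamma)\times R(3^\delta)$ for some $\gamma$ and $\delta$. These are not both equal to $1$, because $\alpha\neq\beta$. So one factor contains an element of prime order $y$ opposite to $s$, and the other contains an element of order $3$. Thus $3sy\in\omega(G)$, contrary to \eqref{e:opp}.
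\end{proof}

It remains to consider $L_1=J_1$ and $L_2=R(3^\alpha)$. The prime $7$ always divides $|L_2|$, and it has type $3$ or $4$ only if $3\nmid\alpha$. The prime $19$ divides $|L_2|$ only if $3\mid\alpha$. The prime $11$ divides $|L_2|$ only if $5\mid\alpha$, and then it has type $1$. Moreover, $\sigma(\alpha)$ contains at most one of $11$ and $19$.

\begin{lemma}
The groups $R(3^\alpha)$ and $J_1$ are composition factors of $G$.
\end{lemma}

\begin{proof}
If $15\mid\alpha$, then $\sigma(\alpha)\cap\pi(J_1)=\varnothing$, so $\sigma(\alpha)$ is a coclique of $\Gamma(G)$. Otherwise some $p\in\{11,19\}$ does not divide $|L_2|$, and then $5$ and $p$ are nonadjacent in $\Gamma(G)$. By Lemmas~\ref{l:cyclic} and~\ref{l:link}, $\sigma(\alpha)$ is a coclique in the prime graph of the centralizer of an element of order $5$ or $p$. In both cases, $G$ has a composition factor $S=R(3^\gamma)$ with $\alpha\mid\gamma$. The prime $r_1(\gamma)$ either divides $|L_2|$ or equals $11$, in which case $\gamma=5$. So $\gamma=\alpha$.

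Choose $t\in\{3,4\}$ such that $m_t(\alpha)$ is coprime to $|J_1|$, and put $r=r_t(\alpha)$. There is another prime $r'\in\sigma(\alpha)\setminus\pi(J_1)$, and $rr'\notin\omega(G)$. Hence $S$ is the only simple factor of $\Soc(\ov G)$ of order divisible by $r$, so it is normal in $\ov G$. Let $M$ be the last term of the derived series of the preimage of $S$, let $D=M\cap K$, and let $C$ be the preimage of $C_{\ov G}(S)$. Since $G$ and $S$ have the same $r$-exponent, Lemma~\ref{l:exp} gives $r\nmid|D|$. The group $M/D\simeq S$ centralizes $C/D$, and $rr'\notin\omega(G)$, so $r\nmid|C|$. Also $r\nmid|\Out S|$. Thus the Sylow $r$-subgroups of $G$ are cyclic.

Let $Y$ be the centralizer of an element of order $r$. By Lemma~\ref{l:link}, $\{5,7,11,19\}$ is a coclique of $\Gamma(Y)$, and $9\notin\omega(Y)$. By Lemma~\ref{l:four}(2), $J_1$ is a composition factor of $Y$. It is a section of neither $L_2(u)$ nor a small Ree group, so it is a composition factor of $G$.
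\end{proof}

\begin{lemma}
If $L_1=J_1$, then $G\simeq P$.
\end{lemma}

\begin{proof}
With $r$ as in the previous proof, $7r\in\omega(P)$ and $14r\notin\omega(P)$. This gives hypothesis (a) of Lemma~\ref{l:final}.

Let $p$ be an odd prime. Put $y_1=7$ if $p\neq7$, and $y_1=5$ otherwise. Then $py_1\notin\omega(J_1)$. Choose $y_2\in\sigma(\alpha)\setminus\{11,19\}$ whose type in $L_2$ is neither that of $7$ nor that of $p$ (if $p$ has a type). This is possible because at most three primes of $\sigma(\alpha)$ are excluded. Then $y_2\notin\pi(J_1)$, and $y_2$ is adjacent to neither $p$ nor $y_1$ in $\Gamma(L_2)$. So $py_1y_2\notin\omega(P)$, which gives (b).

Thus $P\leq G\leq\Aut P$. If $G\neq P$, then $G$ contains a field automorphism of $L_2$ of prime order $s>3$. It centralizes $J_1\times R(3)$. For $y\in\{7,11\}\setminus\{s\}$, we get $9sy\in\omega(G)$. But this number is not in $\omega(P)$, because $9\in\mu(L_2)\setminus\omega(J_1)$ and $sy\notin\omega(J_1)$.
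\end{proof}

\section{Proof of Theorem \ref{th4}}

Put $\Pi=\{7,11,19\}$. It follows from the description of $\mu(J_1)$ that $\mu(J_1^3)$ consists of the numbers
\begin{equation}\label{e:mu}
30p,\qquad 6pp',\quad 10pp',\quad 15pp',\qquad 7\cdot11\cdot19,
\end{equation}
where $p$ and $p'$ range over distinct members of $\Pi$.

Let $A=E_2\times E_3\times E_5$, where $E_s$ is elementary abelian of order $s^2$. Each $E_s$ has $s+1\geq3$ subgroups of order $s$. Choose three of them and label them $Z_s(e)$, where $e$ runs over the three $2$-element subsets of $\Pi$. For $p\in\Pi$, let $\mathcal B_p$ consist of the six subgroups
$$Z_2(e_2)\times Z_3(e_3)\times Z_5(e_5)$$
in which $e_2,e_3,e_5$ all contain $p$ and are not all equal.

For $B\in\mathcal B_p$, the group $A/B$ is cyclic of order $30$, and $30$ divides $p^4-1$. Embed $A/B$ into the multiplicative group of $\mathbb F_{p^4}$, and let $V_B$ be the resulting $A$-module $\mathbb F_{p^4}$. The elements of $B$ act trivially on $V_B$, and the other elements of $A$ have no nonzero fixed points. Put
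$$V_p=\bigoplus_{B\in\mathcal B_p}V_B,\qquad G=(V_7\times V_{11}\times V_{19})\rtimes A.$$
The group $G$ is metabelian.

\begin{lemma}
$\omega(G)=\omega(J_1^3)$.
\end{lemma}

\begin{proof}
Up to conjugacy, every element of $G$ is a product of some $a\in A$ and an element of $V_7\times V_{11}\times V_{19}$ fixed by $a$. Hence $\omega(G)$ consists of the numbers $|a|\prod_{p\in\rho}p$, where $\rho\subseteq\Pi$ and, for each $p\in\rho$, the element $a$ lies in some member of $\mathcal B_p$.

If $|\rho|\leq1$, then $|a|$ can be any divisor of $30$, since the members of $\mathcal B_p$ are cyclic of order $30$.

Let $\rho=\{p,p'\}$, $B\in\mathcal B_p$, and $B'\in\mathcal B_{p'}$. A prime $s$ divides $|B\cap B'|$ exactly when both $B$ and $B'$ have the label $e_s=\{p,p'\}$. This cannot hold for all three primes $s$, because the labels of $B$ are not all equal. It can be arranged for any two of them. So the possible orders of $a$ are the divisors of $6$, $10$, and $15$.

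If $\rho=\Pi$, then $a=1$, because no label contains all three primes. Thus the maximal element orders of $G$ are the numbers \eqref{e:mu}.
\end{proof}

Replacing $V_7$ by a direct sum of several copies of $V_7$ does not change the spectrum. Hence there are infinitely many metabelian groups isospectral to $J_1^3$, and Theorem~\ref{th4} is proved.

\begin{thebibliography}{99}

\bibitem{BW} R. Brandl and W. J. Shi, A characterization of finite simple groups with abelian Sylow $2$-subgroups, {\em Ricerche Mat.} {\bf 42} (1993), 193--198.

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, and R. A. Wilson, {\em Atlas of finite groups}, Clarendon Press, Oxford, 1985.

\bibitem{GLS} D. Gorenstein, R. Lyons, and R. Solomon, {\em The classification of the finite simple groups. Number 3}, Amer. Math. Soc., Providence, 1998.

\bibitem{G} M. A. Grechkoseeva, On primitive prime divisors of the orders of Suzuki and Ree groups, {\em Algebra Logic} {\bf 62} (2023), 41--49.

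\bibitem{GSV} M. A. Grechkoseeva, A. M. Staroletov, and A. V. Vasil'ev, The problem of recognition of finite simple groups by element orders is solved, arXiv:2608.01754.

\bibitem{GV1} M. A. Grechkoseeva and A. V. Vasil'ev, On finite groups isospectral to groups with abelian Sylow $2$-subgroups, {\em Sib. Electron. Math. Rep.} {\bf 22} (2025), no.~1, 169--178; arXiv:2409.15873.

\bibitem{GV2} M. A. Grechkoseeva and A. V. Vasil'ev, On recognition by spectrum for almost simple groups with abelian Sylow $2$-subgroups, arXiv:2612.09292.

\bibitem{GT} R. M. Guralnick and P. H. Tiep, Finite simple unisingular groups of Lie type, {\em J. Group Theory} {\bf 6} (2003), 271--310.

\bibitem{HH} P. Hall and G. Higman, On the $p$-length of $p$-soluble groups and reduction theorems for Burnside's problem, {\em Proc. London Math. Soc.} (3) {\bf 6} (1956), 1--42.

\bibitem{Hig} G. Higman, Finite groups in which every element has prime power order, {\em J. London Math. Soc.} {\bf 32} (1957), 335--342.

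\bibitem{Hup} B. Huppert, {\em Endliche Gruppen I}, Springer, Berlin, 1967.

\bibitem{LMVW} T. Li, A. R. Moghaddamfar, A. V. Vasil'ev, and Zh. Wang, On recognition of the direct squares of the simple groups with abelian Sylow $2$-subgroups, {\em Ricerche Mat.} {\bf 74}, 61--78, doi:10.1007/s11587-024-00847-8; arXiv:2312.07907.

\bibitem{Maz} V. D. Mazurov, On the set of orders of elements of a finite group, {\em Algebra Logic} {\bf 33} (1994), 49--55.

\bibitem{MS} V. D. Mazurov and W. J. Shi, A criterion of unrecognizability by spectrum for finite groups, {\em Algebra Logic} {\bf 51} (2012), 160--162.

\bibitem{TZ} P. H. Tiep and A. E. Zalesski, Hall--Higman type theorems for exceptional groups of Lie type, I, {\em J. Algebra} {\bf 607} (2022); arXiv:2106.03224.

\bibitem{VR} E. P. Vdovin and D. O. Revin, Theorems of Sylow type, {\em Russian Math. Surveys} {\bf 66} (2011), 829--870.

\bibitem{Wa} J. H. Walter, The characterization of finite groups with abelian Sylow $2$-subgroups, {\em Ann. of Math.} (2) {\bf 89} (1969), 405--514.

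\bibitem{WVGZ} Zh. Wang, A. V. Vasil'ev, M. A. Grechkoseeva, and A. Kh. Zhurtov, A criterion for nonsolvability of a finite group and recognition of direct squares of simple groups, {\em Algebra i Logika} {\bf 61} (2022), no.~4, 424--442; arXiv:2202.00213.

\bibitem{YGSV} N. Yang, I. Gorshkov, A. Staroletov, and A. V. Vasil'ev, On recognition of direct powers of finite simple linear groups by spectrum, {\em Ann. Mat. Pura Appl.} {\bf 202} (2023), 2699--2714.

\bibitem{Zs} K. Zsigmondy, Zur Theorie der Potenzreste, {\em Monatsh. Math. Phys.} {\bf 3} (1892), 265--284.

\end{thebibliography}

\end{document}
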